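\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Sharp thresholds for log-concavity of multigraded Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCabe and Smith proved that the numerator of a multigraded Hilbert series has a
log-concave limit under the Veronese construction, and they asked for an
effective bound on when the numerator itself becomes log-concave. We remove the
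hypotheses from their limit formula, make its log-concavity quantitative, and
answer their question. For unimodular gradings and nonnegative numerators, we
find the optimal threshold. For arbitrary faithful gradings, a threshold can fail
to exist. We characterize when it does exist, and bound it by a power of the
largest maximal minor whose exponent is optimal in corank at least four.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix an integer $(d\times n)$-matrix $A=[a_1\,\dotsb\,a_n]$ of rank $d<n$ whose
kernel contains no nonzero nonnegative vector. For a real Laurent polynomial
$F=\sum_{v\in\ZZ^d}f_v\,\bm t^v$ and a positive integer $r$, the Veronese
operator $\Phi_r$ is defined by
\[
\frac{F}{\prod_j(1-\bm t^{a_j})}=\sum_u c_u\,\bm t^u ,\qquad
\frac{\Phi_r[F]}{\prod_j(1-\bm t^{a_j})}=\sum_u c_{ru}\,\bm t^u .
\]
We call a Laurent polynomial \define{log-concave} if its coefficients are
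nonnegative and, along every line in $\ZZ^d$, form a log-concave sequence without
internal zeros. Such sequences are unimodal. This article determines how large
$r$ must be for $\Phi_r[F]$ to be log-concave.

Set $k:=n-d$ and $\kappa:=\max(k,4)$. Let $m$, $D$, and $\Delta$ be the greatest
common divisor, the least common multiple, and the maximum of the absolute values
of the nonzero maximal minors of $A$. The matrix is \define{unimodular} if
$\Delta=1$. Consider the zonotope $Z:=A[0,1]^n$ and the fibres
$P(u):=\{x\in[0,1]^n:Ax=u\}$. Write $V(u)$ for the $k$-dimensional volume of
$P(u)$, scaled so that $\Lambda:=\ker(A)\cap\ZZ^n$ has covolume $1$. A
\define{plateau} is a pair of lattice points $u\in\interior(Z)$ and $w\neq0$ with
$V(u-w)=V(u)=V(u+w)$.

An index $j$ is a \define{coloop} if $x_j=\lambda_j(Ax)$ for some linear form
$\lambda_j$. Let $F_r(u)$ be the sum of the $f_v$ over those $v\in ru+\ZZ A$ that
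satisfy, for every coloop $j$, $\lambda_j(v)\leq0$ when $\lambda_j(u)=0$ and
$\lambda_j(v)\geq1$ when $\lambda_j(u)=1$. This sum is periodic in $r$.

\begin{theorem}\label{thm:limit}
For every $A$ and every $F$, the following hold.
\begin{enumerate}
\item[(a)] As $r\to\infty$, we have
$\Phi_r[F]=r^k\sum_{u\in Z\cap\ZZ^d}F_r(u)\,V(u)\,\bm t^u+O(r^{k-1})$.
If $A$ has no coloops, then $\sum_u V(u)=m$.
\item[(b)] If the lattice points $u\in\interior(Z)$ and $w\neq0$ do not form a
plateau, then
\[
V(u)^2\geq\Bigl(1+\frac{1}{16n^2\kappa^2\Delta^{\kappa}}\Bigr)V(u+w)\,V(u-w).
\]
The exponent of $\Delta$ is optimal for every $k\geq4$. A unimodular matrix has
no plateaus, and the factor improves to $1+1/(16n^2)$.
\end{enumerate}
\end{theorem}

The \define{spread} $s(F)$ is the largest value of $\chi(v-v')$, where $v$ and
$v'$ lie in the support of $F$ and $\chi$ is a primitive integral facet normal of
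$Z$.

\begin{theorem}\label{thm:nonneg}
Let $F\neq0$ have nonnegative coefficients.
\begin{enumerate}
\item[(a)] For every $A$, the polynomial $\Phi_r[F]$ is log-concave whenever $D$
divides $r$ and $r\geq s(F)+kD$.
\item[(b)] If $A$ is unimodular, then $\Phi_r[F]$ is log-concave for all
$r\geq s(F)$. In particular, $r\geq n-d+1$ suffices when $F$ is supported on $Z$.
Neither bound can be lowered.
\end{enumerate}
\end{theorem}

The third theorem allows negative coefficients and reduces the divisibility
requirement on $r$.

\begin{theorem}\label{thm:signed}
Let $F$ be supported on $\ZZ A\cap\interior(Z)$ with $F(\bm1)>0$, and set
\[
r_0:=2^{10}\,n^2\kappa^5\,\Delta^{\kappa+1}\cdot\frac{\sum_v|f_v|}{F(\bm1)} .
\]
\begin{enumerate}
\item[(a)] The polynomial $\Phi_r[F]$ is log-concave for every multiple
$r\geq r_0$ of $D$. If $A$ has no plateau, then it is log-concave for every
multiple $r\geq r_0$ of $m$.
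\item[(b)] If $m=1$ and $A$ has a plateau, then there is such an $F$, with
nonnegative integer coefficients, for which $\Phi_r[F]$ is not log-concave for
any $r\equiv1\pmod D$.
\item[(c)] For each $k\geq2$, there are matrices with $d=m=1$, no plateau, and
arbitrarily large $\Delta$ for which $\Phi_r[t]$ is not unimodal for some
$r\geq9^{-k}k^{-3}\Delta^{k+1}$. Hence, the exponent of $\Delta$ in $r_0$ is
optimal for every $k\geq4$.
\end{enumerate}
\end{theorem}

Theorem~1.1 in \cite{MS} assumes that $A$ has no coloops and that $F$ is
supported on $\ZZ A$. It identifies the limit along multiples of $m$ as a scalar
times $K_A:=k!\sum_uV(u)\,\bm t^u$, and it proves the inequality in
Theorem~\ref{thm:limit}(b) with factor $1$. Part~(a) of Theorem~\ref{thm:limit} is
a routine extension of that formula. It also shows that $K_A(\bm1)=m\,k!$, which
corrects the value $m^k\,k!$ in the arXiv version of \cite{MS}. Since $V/m$ is
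the box spline of $A$, this identity is the familiar partition of unity; see
\cite{BHR}. The discussion following the theorem in \cite{MS} asserts that a
threshold $r_0$ exists and poses the problem of bounding it.
Theorem~\ref{thm:signed} shows that, for $m=1$, the assertion is true exactly when
$A$ has no plateau, and it supplies the bound.

For $A=[1\,\dotsb\,1]$, eventual log-concavity is due to Brenti and Welker
\cite{BW}, and Beck and Stapledon \cite{BS} made it uniform. Higashitani
\cite{Hi} obtained the threshold $\deg F$ for Ehrhart series, and Jochemko
\cite{Jo} proved real-rootedness from that threshold on for all nonnegative $F$.
Theorem~\ref{thm:nonneg}(b) extends the log-concavity in these results to every
unimodular grading. When $F$ is a monomial, it is a statement about lattice points
in totally unimodular polytopes, of the kind raised by Barvinok \cite{Ba} and
studied recently by Leake and Mohammadi Yekta \cite{LM}. We claim no priority for
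that case, or for the counting device in Lemma~\ref{l:compare} that yields it.
Because sums of log-concave polynomials need not be log-concave, a general $F$
requires an inequality between different monomials, which we prove in Step~2.

Our treatment of $V$ rests on the monotone transport proof of the
Pr\'ekopa--Leindler inequality; see \cite[\S7]{Ga}. The idea of reading a
stability estimate off a transport map appears in \cite{FMP}. Approximating
lattice point counts by volumes is also the method of \cite{MS} and \cite{Ni}.

\medskip
\noindent
Algebraically, $\Phi_r$ takes the numerator of the Hilbert series of a
$\ZZ^d$-graded module to that of its $r$-th Veronese submodule. The numerator is
nonnegative when the module is free over a polynomial ring with variables of
degrees $a_1,\dotsc,a_n$. For the Cox ring of a product of projective spaces, the
matrix $A$ is unimodular, and a polynomial $F$ has
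$s(F)\leq\max_i\deg_{t_i}F$. For a weighted projective space with coprime weights
$a_1,\dotsc,a_n$, Step~5 shows that a plateau exists exactly when one weight
exceeds the sum of the others by at least $2$.

\medskip
\noindent
Two small examples show what can go wrong.

\begin{example}
Let $A=[\,1\;\,3\,]$, so that $m=1$ and $V(1)=V(2)=V(3)=\tfrac13$. For
$r=3\ell+2$, counting the solutions of $x_1+3x_2=ru-2$ with $0\leq x_1,x_2<r$
gives $\Phi_r[t^2]=(\ell+1)t+\ell\,t^2+(\ell+1)t^3$. The limit is log-concave,
but none of these polynomials is unimodal. \hfill$\diamond$
\end{example}

\begin{example}\label{ex:spread}
Let $A=[1\,\dotsb\,1]$, let $F=1+Mt^s$, and suppose that $r<s$. The lowest term of
$\Phi_r[t^s]$ has degree $i:=\lceil s/r\rceil\geq2$. The coefficients $g(u)$ of
$\Phi_r[F]$ therefore satisfy $g(0)=1$ and $g(i)\geq M$, while $g(1)$ is
independent of $M$. Log-concavity would force $g(1)^i\geq M$, which fails for
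large $M$. Taking $s=n$, we see that both bounds in Theorem~\ref{thm:nonneg}(b)
are sharp. \hfill$\diamond$
\end{example}

The theorems are proved in \S\ref{sec:two}. A further consequence and the
remaining open cases are described in \S\ref{sec:three}.

\section{The Proofs of the Main Theorems}\label{sec:two}

\noindent
There are five steps. Step~1 computes the limit, and Step~2 proves
Theorem~\ref{thm:nonneg} by a counting argument. Step~3 establishes strict
log-concavity for $V$, Step~4 transfers it to $\Phi_r[F]$, and Step~5 proves the
necessity and sharpness statements.

For a $k$-dimensional fibre $P$ and $c\in\ker(A)$, let
$\|c\|_P:=\min\{\lambda\geq0:c\in\lambda(P-P)\}$. Thus, the longest chord of $P$
parallel to $c$ is a translate of $[0,c/\|c\|_P]$. If $u\in\interior(Z)$, then
$P(u)$ meets the open cube and has dimension $k$. We use two consequences of
Cramer's rule.
\begin{enumerate}
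\item[(C1)] If $Ax\in\ZZ^d$ and the coordinates of $x$ outside a column basis $B$
are integers, then $\det(A_B)\,x\in\ZZ^n$. This applies to each vertex of a
polyhedron defined by $Ax=u\in\ZZ^d$ and integral bounds on the coordinates.
\item[(C2)] Let $x$ be a vertex of $P(u)$, where $u\in\ZZ^d$, and let $c$ be the
primitive integer vector along an edge leaving $x$. The support of $c$ is minimal
in $\ker(A)$, so $\|c\|_\infty\leq\Delta$. By (C1), the nonintegral coordinates
of $x$ lie in $[1/\Delta,1-1/\Delta]$. Hence, $x+c/\Delta^2\in P(u)$ and
$\|c\|_{P(u)}\leq\Delta^2$.
\end{enumerate}

\subsection*{Step 1}
Let $g(u)$ denote the coefficient of $\bm t^u$ in $\Phi_r[F]$. Multiplying
numerator and denominator by $\prod_j(1+\bm t^{a_j}+\dotsb+\bm t^{(r-1)a_j})$, as
in \cite[\S2]{MS}, gives
\[
g(u)=\sum_vC_r(u,v)\,f_v,\qquad
C_r(u,v):=\bigl|\{x\in\{0,\dotsc,r-1\}^n:Ax=ru-v\}\bigr| .
\]
Fix $v$ and let $r$ be large. The count vanishes unless $u\in Z$ and
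$ru-v\in\ZZ A$, in which case the integer solutions of $Ax=ru-v$ form a coset of
$\Lambda$. For a coloop $j$, all solutions have
$x_j=r\lambda_j(u)-\lambda_j(v)$. This integer lies in $[0,r-1]$ exactly when $v$
satisfies the condition in the definition of $F_r(u)$.

Assume these conditions, and translate the solutions by a fixed $y\in\RR^n$ with
$Ay=v$. We are then counting a coset of $\Lambda$ in a polytope obtained from
$rP(u)$ by moving each bounding hyperplane a bounded distance inside a
$k$-dimensional affine space. This polytope has diameter $O(r)$ and volume
$r^kV(u)+O(r^{k-1})$, so $C_r(u,v)=r^kV(u)+O(r^{k-1})$.

When $m$ divides $r$, the image of $A$ in $(\ZZ/r\ZZ)^d$ has order $r^d/m$, so
$\sum_uC_r(u,0)=mr^k$. In the absence of coloops, it follows that
$\sum_uV(u)=m$. This proves Theorem~\ref{thm:limit}(a). \hfill$\rhd$

\subsection*{Step 2}
The next lemma converts an existence statement into an inequality. Absolute
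values and inequalities between vectors are taken coordinatewise. For
$\ell\in\NN^n$ and $p\in\ZZ^d$, set
\[
N_\ell(p):=\bigl|\{\eta\in\ZZ^n:A\eta=p,\ |\eta|\leq\ell,\
\eta\equiv\ell\!\!\pmod2\}\bigr| .
\]

\begin{lemma}\label{l:compare}
Suppose that, for each $\eta\in\ZZ^n$ with $A\eta=p$, there is $\eta'\in\ZZ^n$
with $A\eta'=p'$, $|\eta'|\leq|\eta|$, and $\eta'\equiv\eta\pmod2$. Then
$N_\ell(p)\leq N_\ell(p')$ for all $\ell$.
\end{lemma}

\begin{proof}
If $\eta^1$ and $\eta^2$ are counted by $N_\ell(p)$, then
$c:=(\eta^1-\eta^2)/2$ lies in $\Lambda$ and $(\eta^1+\eta^2)/2$ is counted by
$N_{\ell-|c|}(p)$. This correspondence is bijective. Separating the term $c=0$
gives
\[
N_\ell(p)\bigl(N_\ell(p)-1\bigr)=
\sum_{c\in\Lambda\setminus\{0\},\ |c|\leq\ell}N_{\ell-|c|}(p),
\]
and the same identity holds for $p'$. By induction on $\sum_j\ell_j$, the
right-hand side for $p$ is at most that for $p'$. Therefore,
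$N_\ell(p)\leq N_\ell(p')$ unless $N_\ell(p)=1$ and $N_\ell(p')=0$, and the
hypothesis excludes this.
\end{proof}

Assume that $r$ satisfies the hypothesis of either part of
Theorem~\ref{thm:nonneg}, and write $s:=s(F)$. Fix $u,w\in\ZZ^d$, an integer
$L\geq2$, and $v,v'$ in the support of $F$. We claim that
\begin{equation}\label{eq:exchange}
C_r(u+Lw,v)\,C_r(u,v')\leq C_r\bigl(u+(L-1)w,v\bigr)\,C_r(u+w,v').
\end{equation}
Each side counts pairs $(x,x')$, and $A(x+x')$ has the same value on both sides.
Fix the sum $\sigma=x+x'$, set $\ell_j:=\min(\sigma_j,2r-2-\sigma_j)$, and record
a pair by $\eta=x-x'$. The left side then contributes $N_\ell(p)$, where
$p:=Lrw+v'-v$, and the right side contributes $N_\ell(p-2rw)$.

Given $\eta\in\ZZ^n$ with $A\eta=p$, let $\Box$ be the box with opposite corners
$0$ and $\eta$. By Lemma~\ref{l:compare}, it is enough to find
$\zeta\in\Box\cap\ZZ^n$ with $A\zeta=rw$, because we may then take
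$\eta'=\eta-2\zeta$.

The support function of the zonotope $A\Box$ is linear on each cone in the normal
fan of $Z$. Hence, membership in $A\Box$ can be tested with the primitive facet
normals $\chi$ of $Z$. Both $0$ and $p$ belong to $A\Box$. If $\chi(w)\leq0$, then
$(2r-s)\chi(w)\leq0$. If $\chi(w)\geq1$, then
$(2r-s)\chi(w)\leq Lr\chi(w)-s\leq\chi(p)$. Consequently, some real
$\zeta^0\in\Box$ satisfies $A\zeta^0=(2r-s)w$.

In the unimodular case, we have $2r-s\geq r$. The polytope
$\{\zeta\in\Box:A\zeta=rw\}$ is thus nonempty, and its vertices are integral by
(C1).

In the general case, let $O$ be the cone generated by $\Box$. The pointed
polyhedron $\{\zeta\in O:A\zeta=Dw\}$ has dimension at most $k$, and its vertices
are integral by (C1). Carath\'eodory's theorem gives vertices $z^0,\dotsc,z^k$
and reals $\nu_i\geq0$ such that
\[
\zeta^0-\sum_i\nu_iz^i\in O,\qquad\sum_i\nu_i=\frac{2r-s}{D}\geq\frac rD+k .
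\]
Since $\sum_i\lfloor\nu_i\rfloor>r/D-1$, there are integers $0\leq n_i\leq\nu_i$
with sum $r/D$. The vector $\zeta:=\sum_in_iz^i$ lies in $\Box$ and satisfies
$A\zeta=rw$. This establishes \eqref{eq:exchange}.

Multiplying by $f_vf_{v'}$ and summing, we obtain
$g(u+Lw)\,g(u)\leq g(u+(L-1)w)\,g(u+w)$. The case $L=2$ is the three-term
inequality, and the cases $L\geq2$ together exclude internal zeros. Finally, when
$A$ is unimodular, a facet normal $\chi$ has $|\chi(a_j)|\leq1$ for all $j$ and
vanishes on at least $d-1$ columns. Any $F$ supported on $Z$ therefore has
$s(F)\leq n-d+1$. With Example~\ref{ex:spread}, this proves
Theorem~\ref{thm:nonneg}. \hfill$\rhd$

\subsection*{Step 3}
Fix lattice points $u\in\interior(Z)$ and $w\neq0$ with $V(u\pm w)>0$, and write
$P:=P(u)$ and $P_\pm:=P(u\pm w)$. Since $\frac12(P_++P_-)\subseteq P$, the
Brunn--Minkowski inequality allows us to define $\delta\geq0$ by
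\[
V(u)^2=(1+\delta^2)\,V(u+w)\,V(u-w).
\]
Let $X$ be an affine function on $\RR^n$ that is not constant on $P$, and let
$\rho$ and $\rho_\pm$ be its densities under the uniform distributions on $P$ and
$P_\pm$. The same inequality, applied to slices, shows that these densities are
log-concave and that
\begin{equation}\label{eq:slices}
\rho_+(t)\,\rho_-(t')\leq(1+\delta^2)\,\rho\bigl(\tfrac{t+t'}{2}\bigr)^2 .
\end{equation}
Let $[\alpha,\omega]$ be the range of $X$ on $P$, and set
$G(t):=\int_t^\omega\rho$. Let $\xi$ be half of the vector from the centroid of
$P_-$ to that of $P_+$, so that $A\xi=w$ and $\|\xi\|_\infty\leq\frac12$.

\begin{lemma}\label{l:transport}
If $j$ is not a coloop and $X$ is $x_j$ or $1-x_j$, then every
$t_0\in[\alpha,\omega]$ satisfies
\[
|\xi_j|\leq t_0+\delta\Bigl(\int_{t_0}^\omega\frac{G^2}{\rho}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The quantile functions $q_\pm\colon(0,1)\to[0,1]$ of $\rho_\pm$ are continuously
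differentiable, with $q_\pm'=1/\rho_\pm(q_\pm)$. Their average $q$ maps $(0,1)$
onto an open interval $I\subseteq[\alpha,\omega]$. It carries Lebesgue measure to
a probability density $\sigma$ on $I$ with $\sigma(q)=1/q'$. Define $h$ on $I$ by
$h(q)=(q_+-q_-)/2$. We then have $|\xi_j|=|\int h\sigma|$ and
$1\pm h'(q)=q_\pm'/q'$. Moreover, $|h(t)|\leq t$ because $q_\pm\geq0$.

Set $\gamma:=|h'|$ on $I$, and set $\gamma:=1$ and $\sigma:=0$ outside $I$.
Evaluating \eqref{eq:slices} at $(q_+,q_-)$ yields
\[
\sigma\leq\sqrt{1+\delta^2}\;\rho\,\sqrt{1-\gamma^2}.
\]
Integration and the Cauchy--Schwarz inequality give
$1\leq(1+\delta^2)\int\rho(1-\gamma^2)$, which means that
$(1+\delta^2)\int\rho\gamma^2\leq\delta^2$.

For $t\in I$, we have $|h(t)|\leq t_0+\int_{t_0}^{\max(t,t_0)}\gamma$. Indeed,
this follows from $|h(t)|\leq t$ when $t\leq t_0$, and otherwise by integrating
$h'$ from $\max(t_0,\inf I)$ to $t$. Integrating against $\sigma$ and using
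$\sigma\leq\sqrt{1+\delta^2}\,\rho$, we find that
\[
|\xi_j|\leq t_0+\sqrt{1+\delta^2}\int_{t_0}^\omega\gamma\,G .
\]
Another application of Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proposition}\label{p:gap}
One of the following holds.
\begin{enumerate}
\item[(i)] We have $P_\pm=P\pm z$ for a vector $z$ supported on linearly
independent columns.
\item[(ii)] There are a number $E\in[\Delta,\Delta^2]$ and linearly independent
$c^1,\dotsc,c^k\in\Lambda$ with $\|c^l\|_P\leq E$ for all $l$, such that
$\delta^2\geq E/(16n^2\kappa^2\Delta^{\kappa+1})$.
\end{enumerate}
If $\Delta=1$, then $\delta\geq1/(4n)$.
\end{proposition}

\begin{proof}
We first approximate $\xi$ by a vector with small denominators. Let $\beta_j$ be
the larger of the one-sided limits at $0$ and $1$ of the density of $x_j$ on $P$,
and set $\beta_j:=0$ for coloops. As $\rho$ is log-concave, the ratio $\rho/G$ is
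nondecreasing. If $\beta_j>0$, choose $X\in\{x_j,1-x_j\}$ with
$\rho(0^+)=\beta_j$. Then $G^2/\rho\leq\rho/\beta_j^2$, and
Lemma~\ref{l:transport} with $t_0=0$ gives $\beta_j|\xi_j|\leq\delta$.

Next, let $0\neq c\in\ker(A)$. A chord of $P$ parallel to $c$ has length at most
$1/\|c\|_\infty$ in units of $c$. For small $t>0$ and a uniformly random $x\in P$,
the probability that $x+tc\notin P$ is therefore at least $t\|c\|_\infty$. By the
union bound, it is at most $t\sum_j\beta_j|c_j|+o(t)$. Hence,
$\|c\|_\infty\leq\sum_j\beta_j|c_j|$.

Let $z$ be a basic optimal solution of the linear program that minimizes
$\sum_j\beta_j|z_j|$ subject to $Az=w$. Its support $T$ indexes independent
columns, and $\xi$ is feasible, so
\begin{equation}\label{eq:near}
\|\xi-z\|_\infty\leq\sum_j\beta_j|\xi_j-z_j|\leq2\sum_j\beta_j|\xi_j|
\leq2n\delta .
\end{equation}
If $\Delta=1$, then $z$ is a nonzero integer vector, and \eqref{eq:near} gives
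$\delta\geq1/(4n)$.

Suppose that $|z_i|\leq x_i\leq1-|z_i|$ for all $x\in P$ and all $i\in T$. Then
$P\pm z\subseteq P_\pm$. The inequalities indexed by $T$ are strict on $P$, so
they are redundant in its definition. This gives $P_\pm\mp z\subseteq P$, and (i)
holds.

Otherwise, we claim that there are $i\in T$ and $X\in\{x_i,1-x_i\}$ whose minimum
$\alpha$ on $P$ satisfies
\begin{equation}\label{eq:depth}
\alpha\leq|z_i|-1/\Delta .
\end{equation}
If one of these functions vanishes somewhere on $P$, then it will do, because
$|z_i|\geq1/\Delta$ by (C1). If none does, choose one with $\alpha<|z_i|$, and
take a vertex at which its minimum is attained. The nonintegral coordinates of
this vertex include $T$ and extend to a basis $B$. By (C1), both $\alpha$ and
$z_i$ are multiples of $1/\det(A_B)$, which proves \eqref{eq:depth}. The index $i$
is not a coloop, as $X$ would otherwise equal $\alpha-|z_i|<0$ on one of the
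$P_\pm$.

Let $x$ be a vertex with $X(x)=\alpha$, and let $c^1,\dotsc,c^k$ be independent
primitive edge vectors at $x$. Set
\[
E:=\max\bigl(\Delta,\|c^1\|_P,\dotsc,\|c^k\|_P\bigr),\qquad
\tau:=\frac{1-1/\kappa}{\Delta}.
\]
By (C2), we have $E\leq\Delta^2$. For $\tau\leq t\leq1$, the cap
$P\cap\{X\leq\alpha+t\}$ contains $x+t(P-x)$. By (C2), it also contains the segment
from $x$ to $x+\tau c^l/\Delta$ for each $l$. The volume of a $k$-dimensional
convex body is at least $1/k$ times the length of a chord times the volume of the
projection along that chord. It is at most the length of the longest parallel
chord times the same projection volume. Applying the lower bound to the cap and
the upper bound to $P$, we obtain
\[
1-G(\alpha+t)\geq
\max_l\max\Bigl(t^k,\ \frac{\tau\|c^l\|_P}{k\Delta}\,t^{k-1}\Bigr)
\geq\frac{\tau E}{\kappa\Delta}\,t^{\kappa-1}.
\]
Monotonicity of $\rho/G$ gives $1-G(\alpha+t)\leq t\,(\rho/G)(\alpha+t)$ for
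$\alpha+t<\omega$. Thus, $G^2/\rho\leq t/(1-G)$ at $\alpha+t$. With
$t_0:=\min(\alpha+\tau,\omega)$, it follows that
\[
\int_{t_0}^\omega\frac{G^2}{\rho}
\leq\frac{\kappa\Delta}{\tau E}\int_\tau^\infty t^{2-\kappa}\,dt
=\frac{\kappa}{\kappa-3}\cdot\frac{\Delta\,\tau^{2-\kappa}}{E}
\leq\frac{4e\,\Delta^{\kappa-1}}{E}.
\]
We now combine this estimate with Lemma~\ref{l:transport}, \eqref{eq:near}, and
\eqref{eq:depth}. Since $\Delta^{\kappa-1}\geq E$ and $\sqrt{4e}\leq2n$, we get
\[
\frac1{\kappa\Delta}\leq|z_i|-\alpha-\tau
\leq2n\delta+\delta\sqrt{4e\,\Delta^{\kappa-1}/E}
\leq4n\delta\sqrt{\Delta^{\kappa-1}/E}.
\]
This is (ii).
\end{proof}

Alternative (i) produces a plateau and alternative (ii) forces $\delta>0$, so the
plateaus are exactly the pairs satisfying (i). As $E\geq\Delta$, the inequalities
in Theorem~\ref{thm:limit}(b) follow. They are trivial when $V(u+w)V(u-w)=0$.
\hfill$\rhd$

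\subsection*{Step 4}
Let $F$ be as in Theorem~\ref{thm:signed}, set $H:=\sum_v|f_v|/F(\bm1)$, and let
$r\geq r_0$ be a multiple of $m$. For $v$ in the support of $F$, choose
$y\in(0,1)^n$ with $Ay=v$. Translation by $y$ gives
\begin{equation}\label{eq:coset}
C_r(u,v)=\bigl|(y+\ZZ^n)\cap rP(u)\bigr| .
\end{equation}
No point of $y+\ZZ^n$ has an integer coordinate, so $g(u)=0$ unless
$u\in\interior(Z)$.

A $k$-dimensional convex body whose covering radius is $\mu\leq1$ contains between
$(1-\mu)^k$ and $(1+\mu)^k$ times its volume in lattice points; see
\cite[Proposition~1.6]{FL}. Suppose that $u\in\interior(Z)$ and that $k$
independent vectors in $\Lambda$ have $\|\cdot\|_{P(u)}$-norm at most $E'$, where
$k^2E'\leq r$. The polytope $kE'P(u)$ contains a translate of the parallelepiped
that they span, so $rP(u)$ has covering radius at most $kE'/r$. Since
$ru-v\in\ZZ A$, equation \eqref{eq:coset} counts a coset of $\Lambda$, and we
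deduce that
\begin{equation}\label{eq:error}
\Bigl|\frac{g(u)}{F(\bm1)\,r^k\,V(u)}-1\Bigr|\leq\frac{2Hk^2E'}{r}.
\end{equation}
By (C2), we may always take $E'=\Delta^2$, and the right side is then at most
$\frac18$. In particular, $g$ is positive at every interior lattice point of $Z$.

It remains to show that $g(u)^2\geq g(u+w)\,g(u-w)$ when all three points are
interior. If $(u,w)$ is a plateau and $D$ divides $r$, then the vector $z$ in
Proposition~\ref{p:gap}(i) satisfies $rz\in\ZZ^n$. The three coefficients are then
equal by \eqref{eq:coset}. We may therefore assume Proposition~\ref{p:gap}(ii). If
$\delta>1$, then relative errors of at most $\frac18$ suffice, because
$2\cdot7^2\geq9^2$.

Suppose that $\delta\leq1$. Integrating \eqref{eq:slices} in one variable gives
$\max\rho_\pm\leq4\int\rho^2\leq4\max\rho$. The polytope $P$ contains the two
cones joining any slice to extreme points for $X$, so
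$\max\rho\leq k/(\omega-\alpha)$. Hence, the width of $P_\pm$ in every direction is
at least $1/(4k)$ times that of $P$. Equivalently,
$\|\cdot\|_{P_\pm}\leq4k\|\cdot\|_P$. We can thus apply \eqref{eq:error} at all
three points with $E'=4kE$. The relative error is at most
\[
\varepsilon:=\frac{8Hk^3E}{r}\leq
\frac18\cdot\frac{E}{16n^2\kappa^2\Delta^{\kappa+1}}\leq\frac{\delta^2}{8}.
\]
Therefore,
\[
\frac{g(u)^2}{g(u+w)\,g(u-w)}\geq
(1+\delta^2)\Bigl(\frac{1-\varepsilon}{1+\varepsilon}\Bigr)^2
\geq(1+\delta^2)\Bigl(1-\frac{\delta^2}{2}\Bigr)\geq1 ,
\]
which proves Theorem~\ref{thm:signed}(a). \hfill$\rhd$

\subsection*{Step 5}
We begin with Theorem~\ref{thm:signed}(b). Assume that $m=1$ and that
$\interior(Z)$ contains a lattice point. The forms $\lambda_j$ would be integral,
so $A$ has no coloops and $V$ vanishes on the boundary of $Z$. Let $W$ be the
rational vector space spanned by the $\bm t^v$ with $v\in\interior(Z)\cap\ZZ^d$.
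By \eqref{eq:coset}, each $\Phi_r$ preserves $W$.

McMullen \cite{Mc} proved that a valuation on lattice polytopes that is invariant
under lattice translations is a polynomial of degree at most $\dim Q$ on the
nonnegative integer dilates of $Q$. Apply this to the valuation
$Q\mapsto|(y+\ZZ^n)\cap(P(u)+Q)|$ and the lattice polytope $DP(u)$. By
\eqref{eq:coset}, there are endomorphisms $\Pi_i$ of $W$ such that
\begin{equation}\label{eq:spectral}
\Phi_r|_W=\sum_{i=0}^kr^i\,\Pi_i\qquad\text{for all positive }r\equiv1\pmod D .
\end{equation}
The identities $\Phi_1=\mathrm{id}$ and $\Phi_r\Phi_{r'}=\Phi_{rr'}$ show that the
$\Pi_i$ are orthogonal idempotents whose sum is the identity. By Step~1, the image
of $\Pi_k$ is spanned by $K:=\sum_uV(u)\,\bm t^u$.

Let $(u,w)$ be a plateau. The linear form $\psi(J):=J_{u+w}-2J_u+J_{u-w}$ on the
coefficients of $J\in W$ is nonzero, and it vanishes on $K$. Hence, for some
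$i<k$, there is $J$ in the image of $\Pi_i$ with $\psi(J)>0$. For small rational
$\varepsilon>0$, the polynomial $F:=K+\varepsilon J$ has positive coefficients on
$\interior(Z)\cap\ZZ^d$. When $r\equiv1\pmod D$, we have
$\Phi_r[F]=r^k(K+\theta J)$, where $0<\theta:=\varepsilon r^{i-k}\leq\varepsilon$.
Thus,
\[
r^{-2k}\bigl(g(u+w)\,g(u-w)-g(u)^2\bigr)=\theta\,V(u)\,\psi(J)+O(\theta^2),
\]
which is positive for all such $r$ once $\varepsilon$ is small enough. Clearing
denominators proves part~(b).

Now let $d=1$, with all $a_j>0$. In Proposition~\ref{p:gap}(i), the vector $z$ has
a single nonzero entry $z_i=w/a_i$, and the bounds on $x_i$ are redundant for $P$.
The values of $x_i$ on $P$ then fill an interval of length
$\sum_{j\neq i}a_j/a_i$ inside $[|z_i|,1-|z_i|]$. A plateau therefore requires
$a_i\geq2+\sum_{j\neq i}a_j$. Conversely, this inequality gives a plateau, because
$V$ is constant on $[\sum_{j\neq i}a_j,\,a_i]$.

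For the lower bounds, take $k\geq2$ and $q>k$ coprime to $k$, and let
\[
A:=[\,q+1\quad q\ \dotsb\ q\quad kq\,]
\]
have $k-1$ entries equal to $q$. We have $m=1$ and $\Delta=kq$, and there is no
plateau. Index the coordinates by $0,\dotsc,k$, and set
$Y:=(q+1)x_0+q(x_1+\dotsb+x_{k-1})$. For $x_0,\dotsc,x_{k-1}$ uniform in $[0,1]$,
we have $kq\,V(u)=\Pr(u-kq\leq Y\leq u)$. Writing
$\pi:=1/\bigl(k!\,(q+1)q^{k-1}\bigr)$, we get
\[
\frac{V(kq)^2}{V(kq+1)\,V(kq-1)}=\frac{1-\pi}{1-2^k\pi}=1+O(\Delta^{-k})
\]
as $q\to\infty$. This completes Theorem~\ref{thm:limit}(b).

Finally, let $r=q\ell-1\geq q^2$ be divisible by $k$. The number $C_r(u,1)$ counts
the solutions of $Y+kqx_k=ru-1$ in $\{0,\dotsc,r-1\}^{k+1}$. Ignore the bounds on
$x_k$ for the moment. The equation forces $x_0\equiv-u-1\pmod q$, which leaves
$\ell-1$ values of $x_0$ when $u=kq$ and $\ell$ values when $u=kq\pm1$. For each of
them, it prescribes $x_1+\dotsb+x_{k-1}$ modulo $k$, which leaves $r^{k-1}/k$
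choices.

For $u=kq+1$, a solution that violates the bounds on $x_k$ has $Y\leq2r$. For
$u=kq-1$, the same is true after each $x_j$ is replaced by $r-1-x_j$. In either
case, $x_0$ lies in a fixed class modulo $q$, so the number of violating solutions
is at most
\[
\Bigl(\frac{2r}{q^2}+1\Bigr)\binom{\lfloor2r/q\rfloor+k-1}{k-1}
\leq\frac{3^k\,r^k}{(k-1)!\;q^{k+1}} .
\]
This is less than $r^{k-1}/k$ whenever $r<(k-1)!\,q^{k+1}/(k\,3^k)$, and in
particular whenever $r<(3e)^{-k}k^{-3}\Delta^{k+1}$. For such $r$, we conclude
that
\[
C_r(kq,1)\leq(\ell-1)\,r^{k-1}/k<C_r(kq\pm1,1),
\]
so $\Phi_r[t]$ is not unimodal. The admissible $r$ form an arithmetic progression
with difference $\Delta$, and $3e<9$. Taking $q$ large proves
Theorem~\ref{thm:signed}(c). \hfill$\Box$

\section{Other Connections}\label{sec:three}

\subsection*{Stochastic Matrices}
Suppose that $m=1$ and that $A$ has no coloops. Equation \eqref{eq:spectral} shows
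that the matrices of $r^{-k}\Phi_r$ on $W$, for $r\equiv1\pmod D$, are
simultaneously diagonalizable. Their eigenvalues are among
$1,r^{-1},\dotsc,r^{-k}$, and the eigenvalue $1$ is simple for $r>1$, with
eigenvector $K_A$. For unimodular $A$, this applies to every $r$. Holte \cite{Ho}
found this structure for $A=[1\,\dotsb\,1]$, and \cite[\S3]{MS} observes it in one
bigraded example.

\subsection*{Open Problems}
Three quantitative questions remain. First, we have not determined the optimal
exponent of $\Delta$ in Theorem~\ref{thm:signed} when $k\leq3$; our upper bound is
$5$. Second, we do not know whether the term $kD$ in Theorem~\ref{thm:nonneg}(a)
can be reduced. Third, for unimodular matrices, the Eulerian numbers suggest that
the gap $1/(16n^2)$ in Theorem~\ref{thm:limit}(b) can be improved to order $1/n$.
When $m>1$, we have proved only that the absence of plateaus is sufficient for a
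threshold along multiples of $m$, and it would be interesting to have an exact
criterion.

\end{document}
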